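\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{open}{Open Problem}
\newenvironment{precise}[1]
 {\begin{trivlist}\item{\bf Theorem~\ref{#1}} (Precise version){\bf .}\em}{\end{trivlist}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Classical simulation of bounded-round quantum algorithms\\ on random inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

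\begin{abstract}
We study the simulation question for parallel quantum algorithms: if a quantum algorithm makes $T$ queries in $r$ rounds, how many classical queries does it take to estimate its acceptance probability on most inputs? We determine the answer for one round, where it is $\Theta(T)$, and for two rounds, where it is $\Theta(T^2)$. For every fixed $r$ we show that $\widetilde O(T^r)$ queries suffice, which improves on the general $O(T^5)$ bound when $r\le 4$. Childs and Gilani asked whether $T^{2+o(1)}$ queries suffice for every fixed $r$. Our results answer this for $r\le 2$ and leave it open for $r\ge 3$.

The upper bounds rest on a relative variance inequality. If a one-round algorithm queries each bit with probability at most $\tau$, then the variance of its acceptance probability is at most $4\tau$ times the mean. Since the bound scales with the mean, it can be summed over all the bits that the next round might query.

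For the matching lower bound, we show that two rounds of $O(\sqrt N)$ quantum queries compute the majority of $N$ random bits.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Quantum speedups on random inputs}

The known exponential quantum speedups for decision problems in the query model need a promise on the input. One way to ask whether this is necessary is to draw the input uniformly at random, and to see how well a classical algorithm can predict what a quantum algorithm will do. Let $p(x)$ be the acceptance probability of a quantum algorithm on $x\in\{-1,1\}^N$. An \emph{$(\eps,\delta)$-simulation} is a decision tree whose output is within $\eps$ of $p(x)$ on at least a $1-\delta$ fraction of inputs. Its \emph{cost} is its expected number of queries on a uniform input. In this introduction $\eps,\delta\in(0,1/2)$ are constants.

Aaronson and Ambainis \cite{AA14} conjectured that every $T$-query quantum algorithm has a simulation of cost polynomial in $T$. After progress on special cases \cite{BSW22,Esc23}, Turturean \cite{Tur26} proved the conjecture, and the remaining question is the exponent. The upper bound has been lowered to $O(T^6)$ \cite{HMP26} and then to $O(T^5)$ \cite{Ant26}. Grover search shows that the exponent is at least $2$. Childs and Gilani \cite{CG26}, and independently Arunachalam \cite{Aru26}, showed that it is strictly larger than $2$.

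The algorithm of Childs and Gilani makes its queries one after another. An \emph{$r$-round} algorithm instead makes its $T$ queries in $r$ parallel batches, with arbitrary quantum computation in between. For these algorithms Blanc, Docter, Strassle, and Tan \cite{BDST26} gave a simulation of cost $2^{O(r^2)}T^{O(r)}$. Childs and Gilani \cite[Section 1.3]{CG26} ask for the right exponent.

\begin{open}\label{open:main}
Does every $T$-query quantum algorithm with a fixed number of rounds have a simulation of cost $T^{2+o(1)}$?
\end{open}

We settle this problem for two rounds, with no lower-order factor, and show that one round gives no more than a constant-factor speedup. For three or more rounds we do not settle it, but we bring the exponent down to $r$.

\begin{theorem}\label{thm:main}
Every $r$-round quantum algorithm with $T$ queries has a simulation of cost $O(T)$ if $r=1$, of cost $O(T^2)$ if $r=2$, and of cost $T^r\cdot(r\log 2T)^{O(r)}$ for every $r$.
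\end{theorem}

The first bound is optimal because of the parity of $T$ bits. It is an average-case counterpart of Montanaro's theorem that nonadaptive quantum algorithms save at most a constant factor on total functions \cite{Mon10}. The second bound is optimal by Theorem~\ref{thm:majority} below. The quadratic bound also holds for any fixed number of rounds if the algorithm runs in stages of two rounds that query disjoint parts of the input (Theorem~\ref{thm:staged}).

\subsection{Light algorithms}

To describe the proof, let $w_i(x)$ be the \emph{weight} of bit $i$ on input $x$. This is the probability that we would see $i$ if we measured the query registers just before a round, summed over the rounds. The weights add up to at most $T$. We call an algorithm \emph{$\tau$-light} if every bit has average weight at most $\tau$.

A classical algorithm can make a quantum algorithm light by reading its heavy bits. We would then like to conclude that $p$ is nearly constant on the inputs that remain. Concentration of measure gives this conclusion if the weights are spread out \emph{on a typical input}, which we measure by the \emph{overlap} $\ov(\A)=\E\sum_i w_i(x)^2$. Lightness only says that they are spread out \emph{on average}. The two differ because later rounds depend on the input. For example, an algorithm that reads an address and then queries the addressed cell gives that cell weight $1$, although every cell has tiny average weight.

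So the task is to bound how much the weights fluctuate. The weight of a bit in round $t+1$ is the acceptance probability of a $t$-round algorithm, which suggests an induction on rounds. There may be exponentially many bits, so an absolute bound on each fluctuation is of little use. We prove bounds that are proportional to the mean, and these can be summed over all bits. The steps are as follows.
\begin{enumerate}
\item (Lightness is cheap) $T/\tau$ classical queries make any algorithm $\tau$-light. \hfill (Lemma~\ref{lem:heavy})
\item (Overlap bounds variance) $\Var(p)\le 10r\sqrt{\ov(\A)}$. \hfill (Lemma~\ref{lem:overlap})
\item (One round) If $\A$ is $\tau$-light then $\Var(p)\le 4\tau\,\E p$. \hfill (Lemma~\ref{lem:one})
\item (Two rounds) If $\A$ is $\tau$-light then $\ov(\A)\le 10\tau T$. \hfill (Lemma~\ref{lem:lightoverlap})
\item (More rounds) Each further round costs a factor $\widetilde O(T)$ in this bound. \hfill (Lemma~\ref{lem:lightoverlap})
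\end{enumerate}

We claim no novelty for the first two steps. Reading heavy bits goes back to attacks on key agreement \cite{IR89,BM09}, and was applied to quantum query weights in \cite{ACC22}. The second step combines the hybrid argument \cite{BBBV97,Zal99} with Talagrand's inequality \cite{Tal95}. To our knowledge this outline is also the one followed in \cite{BDST26}. Our contribution is the relative bounds behind the last three steps.

\subsection{A quadratic speedup in two rounds}

Grover search does not parallelize well: with a fixed number of rounds it gives only a constant-factor saving \cite{Zal99}. So it is not clear that a bounded-round algorithm can gain anything polynomial on random inputs, and by Theorem~\ref{thm:main} a one-round algorithm cannot. Our second result is that two rounds already give a quadratic speedup.

\begin{theorem}\label{thm:majority}
There is a two-round quantum algorithm with $O(\sqrt N)$ queries that computes the majority of $N$ uniformly random bits with probability $0.99$. Simulating it costs $\Omega(N)$.
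\end{theorem}

Sequential algorithms achieve a speedup of this size for majority by quantum counting \cite{BHMT02,AdW01}, and Oshio, Wada, and Yamamoto \cite{OWY25} showed that amplitude estimation can be parallelized to logarithmic depth at nearly optimal cost. To reach two rounds, we attach one qubit to each input bit and move it around a small closed loop whose orientation is the value of the bit. The qubit picks up a phase proportional to the enclosed area, and is only rarely in the state that calls the oracle. Such loops are the mechanism of geometric phase gates in ion traps \cite{SM00}. We then discard the branches with too many calls, as Cleve et al.\ \cite{CGM09} do for fractional queries.

\subsection{Open problems}

Open Problem~\ref{open:main} remains open for $r\ge3$. The first case is $r=3$, where the exponent now lies between $2$ and $3$.

We expect that closing this gap needs a quantity other than the overlap, for the following informal reason. Using Theorem~\ref{thm:majority}, an algorithm can pick one of many pools of $T^2$ bits at random, compute an address from it in two rounds, and then read a whole block of cells at that address. Two runs rarely pick the same pool, but when they do they share about $T$ queries. This inflates the overlap by a factor of about $T$ without making the output any less concentrated. An argument that counts such a collision only once might give the quadratic bound for every fixed $r$.

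\subsection{Paper organization}

Section~\ref{sec:prelim} fixes the model and lists the inequalities that we quote. In Section~\ref{sec:weights} we define weights and reduce simulation to bounding the overlap. Section~\ref{sec:moments} proves the relative variance and moment bounds, and Section~\ref{sec:simulation} uses them to prove Theorem~\ref{thm:main}. Theorem~\ref{thm:majority} is proved in Section~\ref{sec:majority}. We close with staged algorithms in Section~\ref{sec:staged}.

\section{Preliminaries}\label{sec:prelim}

Inputs are strings $x\in\{-1,1\}^N$, and expectations and variances are over uniform $x$ unless we say otherwise. For $S\subseteq[N]$ we write $x^S=\prod_{i\in S}x_i$. The string $x^{\oplus j}$ is $x$ with bit $j$ negated, and $a_+=\max\{a,0\}$. For a random variable $Z$ we write $\|Z\|_m=(\E|Z|^m)^{1/m}$. The symbol $\log$ denotes the base-$2$ logarithm.

A \emph{round of width $k$} is a family of operators
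\begin{equation}\label{eq:round}
O_x=\sum_{S\subseteq[N],\ |S|\le k}x^S P_S,
\end{equation}
where the $P_S$ are mutually orthogonal projectors that sum to the identity and do not depend on $x$. This is the usual model of $k$ parallel queries. Indeed, $k$ parallel phase queries multiply the basis state $\ket{i_1,b_1,\dots,i_k,b_k}$ by $\prod_\ell x_{i_\ell}^{b_\ell}$, which equals $x^S$ for a set $S$ of size at most $k$. Conversely, to apply \eqref{eq:round} we coherently write $S$ into $k$ query registers, query them, and erase them.

An \emph{$r$-round algorithm} $\A$ consists of a unit vector $\psi^{(0)}$, rounds $O^{(1)},\dots,O^{(r)}$ of widths $T_1,\dots,T_r\ge1$, unitaries $U_1,\dots,U_r$, and a \emph{test} $M$ with $0\preceq M\preceq I$. Its states and acceptance probability are
\[
\psi^{(0)}_x=\psi^{(0)},\qquad \psi^{(t)}_x=U_tO^{(t)}_x\psi^{(t-1)}_x,\qquad p(x)=\langle\psi^{(r)}_x|M|\psi^{(r)}_x\rangle .
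\]
It makes $T=T_1+\dots+T_r$ queries, so $r\le T$. Randomness and intermediate measurements can be purified and are therefore covered.

We measure simulations by their expected cost. Stopping a simulation of cost $c$ after $c/\delta$ queries gives a worst-case bound and adds at most $\delta$ to the failure probability.

\subsection{Inequalities on the hypercube}

We use three standard results. The first is the Poincar\'e, or Efron--Stein, inequality.

\begin{lemma}[{\cite[Theorem 3.1]{BLM13}}]\label{lem:poincare}
Every $Y:\{-1,1\}^N\to\mathbb R$ satisfies $\Var(Y)\le\frac12\,\E\sum_j\bigl(Y(x)-Y(x^{\oplus j})\bigr)_+^2$.
\end{lemma}

The second is Talagrand's convex distance inequality. For a nonempty set $A\subseteq\{-1,1\}^N$, let
\[
d(x,A)=\max_{\alpha\in\mathbb R_{\ge0}^N,\ \|\alpha\|\le1}\ \min_{y\in A}\ \sum_{i:\,x_i\ne y_i}\alpha_i ,
\]
where $\|\alpha\|$ is the Euclidean norm.

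\begin{lemma}[\cite{Tal95}]\label{lem:talagrand}
We have $\E\exp(d(x,A)^2/4)\le1/\Pr[A]$. Hence $\E\,d(x,A)^2\le4\ln(1/\Pr[A])$.
\end{lemma}

The third is Doob's maximal inequality, with its constant $(k/(k-1))^k$ bounded by $4$.

\begin{lemma}[Doob]\label{lem:doob}
If $q_0,\dots,q_N$ is a nonnegative martingale and $k\ge2$, then $\E\max_jq_j^k\le4\,\E q_N^k$.
\end{lemma}

\section{Query weights}\label{sec:weights}

We now define the quantities described in the introduction. Write $P^{(t)}_S$ for the projectors of round $t$, and let $\Pi^{(t)}_i=\sum_{S\ni i}P^{(t)}_S$.

\begin{definition}
The weight of bit $i$ in round $t$ is $w^{(t)}_i(x)=\|\Pi^{(t)}_i\psi^{(t-1)}_x\|^2$, and its total weight is $w_i(x)=\sum_tw^{(t)}_i(x)$. The algorithm is \emph{$\tau$-light} if $\E w_i\le\tau$ for every $i$. Its \emph{overlap} is $\ov(\A)=\E\sum_iw_i(x)^2$.
\end{definition}

Since every set in round $t$ has size at most $T_t$, we have
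\begin{equation}\label{eq:budget}
\sum_i\Pi^{(t)}_i\preceq T_tI,\qquad\text{and so}\qquad\sum_iw^{(t)}_i(x)\le T_t\quad\text{for all }x.
\end{equation}
The weights in the first round do not depend on $x$. For $t\ge1$, the weight $w^{(t+1)}_i(x)$ is the acceptance probability of the first $t$ rounds of $\A$ followed by the test $\Pi^{(t+1)}_i$. If $\A$ is $\tau$-light then so is this shorter algorithm.

Fixing the bits in a set $K$ gives a \emph{restriction} of $\A$, which is an algorithm on the remaining bits. To see this, factor each round as
\[
O_x=\Bigl(\sum_Sx^{S\cap K}P_S\Bigr)\Bigl(\sum_Sx^{S\setminus K}P_S\Bigr)
\]
and absorb the first factor, which is now constant, into the next unitary. The number of rounds, the widths, the states, and the weights of the remaining bits are unchanged.

Our first lemma reduces simulation to a statement about light algorithms.

\begin{lemma}\label{lem:heavy}
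Let $\A$ make $T$ queries. If every $\tau$-light restriction of $\A$ has an acceptance probability of variance at most $\eps^2\delta$, then $\A$ has an $(\eps,\delta)$-simulation of cost at most $T/\tau$.
\end{lemma}

\begin{proof}
As long as some unread bit $i$ has $\E[w_i\mid\text{answers so far}]>\tau$, read the first such bit. When there is none, output $\E[p\mid\text{answers so far}]$. At that point the restriction is $\tau$-light, so by Chebyshev's inequality the output is off by more than $\eps$ with probability at most $\delta$.

For an internal node $v$ of this tree, let $i(v)$ be the bit read there and let $\mathbf 1_v(x)$ indicate that $x$ reaches $v$. Then $\tau\,\E\mathbf 1_v\le\E[w_{i(v)}\mathbf 1_v]$. No bit is read twice on a path, so summing over $v$ shows that $\tau$ times the cost is at most $\E\sum_iw_i\le T$.
\end{proof}

Next we record the hybrid argument in the form that we need.

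\begin{lemma}\label{lem:hybrid}
If $x$ and $y$ differ exactly on the set $D$, then
\[
\|\psi^{(t)}_x-\psi^{(t)}_y\|\le2\sum_{s=1}^t\Bigl(\sum_{i\in D}w^{(s)}_i(x)\Bigr)^{1/2}.
\]
Consequently $(p(x)-p(y))^2\le4r\sum_{i\in D}w_i(x)$.
\end{lemma}

\begin{proof}
We have
\[
\psi^{(s)}_x-\psi^{(s)}_y=U_sO^{(s)}_y\bigl(\psi^{(s-1)}_x-\psi^{(s-1)}_y\bigr)+U_s\bigl(O^{(s)}_x-O^{(s)}_y\bigr)\psi^{(s-1)}_x .
\]
Only sets that meet $D$ contribute to the last term, so its squared norm is at most $4\sum_{i\in D}w^{(s)}_i(x)$. The first claim follows by induction. The trace distance between two pure states is at most the norm of their difference, so $|p(x)-p(y)|\le\|\psi^{(r)}_x-\psi^{(r)}_y\|$. Cauchy--Schwarz over the rounds gives the second claim.
\end{proof}

Finally, we show that small overlap implies small variance.

\begin{lemma}\label{lem:overlap}
Every $r$-round algorithm satisfies $\Var(p)\le10r\sqrt{\ov(\A)}$.
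\end{lemma}

\begin{proof}
Let $\mu$ be a median of $p$. The sets $A_-=\{p\le\mu\}$ and $A_+=\{p\ge\mu\}$ both have probability at least $1/2$. Let $d(x)=\max\{d(x,A_-),d(x,A_+)\}$, so that $\E\,d(x)^2\le8\ln2$ by Lemma~\ref{lem:talagrand}.

Write $w(x)$ for the vector of total weights. If $p(x)\ge\mu$, then by the definition of the convex distance some $y\in A_-$ has $\sum_{i:\,x_i\ne y_i}w_i(x)\le\|w(x)\|\,d(x)$. Lemma~\ref{lem:hybrid} now gives
\[
(p(x)-\mu)^2\le(p(x)-p(y))^2\le4r\,\|w(x)\|\,d(x).
\]
The case $p(x)<\mu$ is the same, with $A_+$ in place of $A_-$. By Cauchy--Schwarz,
\[
\Var(p)\le\E(p-\mu)^2\le4r\sqrt{8\ln2}\,\sqrt{\ov(\A)}\le10r\sqrt{\ov(\A)}.\qedhere
\]
\end{proof}

\section{Relative variance and moment bounds}\label{sec:moments}

In this section we bound the fluctuations of an acceptance probability in terms of its own size. We write $q$ for this probability, since in the applications it will be the weight of a bit in a later round.

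\subsection{One round}

We start with the variance. The proof charges each Fourier coefficient to just one of its variables. Summing the influences would count it once for each of its variables, and could lose a factor of $T$.

\begin{lemma}\label{lem:one}
If $q$ is the acceptance probability of a $\tau$-light one-round algorithm, then $\Var(q)\le4\tau\,\E q$.
\end{lemma}

\begin{proof}
The final state is $\sum_Sx^Sv_S$, where the vectors $v_S=U_1P_S\psi^{(0)}$ are pairwise orthogonal. Lightness says that $\sum_{S\ni i}\|v_S\|^2\le\tau$ for each $i$. Write $v_S=\|v_S\|\,e_S$, where $e_S$ is a unit vector if $v_S\ne0$ and is zero otherwise. The coefficient of $x^W$ in $q$ is
\[
\hat q(W)=\sum_S\langle v_{S\triangle W}|M|v_S\rangle .
\]
In particular, $\E q=\sum_S\langle v_S|M|v_S\rangle$.

Let $W\ne\emptyset$ and pick any $i\in W$. Exactly one of $S$ and $S\triangle W$ contains $i$, and their two terms in the sum are complex conjugates. Hence
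\[
\hat q(W)=2\Real\sum_{S\ni i}\|v_S\|\,\langle Mv_{S\triangle W}|e_S\rangle ,
\]
and Cauchy--Schwarz gives $\hat q(W)^2\le4\tau\sum_S|\langle Mv_{S\triangle W}|e_S\rangle|^2$. When we sum this over $W\ne\emptyset$, each ordered pair $(S',S)$ with $S'=S\triangle W$ appears at most once. By Parseval's identity and Bessel's inequality,
\[
\Var(q)\le4\tau\sum_{S'}\sum_S|\langle Mv_{S'}|e_S\rangle|^2\le4\tau\sum_{S'}\|Mv_{S'}\|^2\le4\tau\,\E q .
\]
The last step uses $M^2\preceq M$.
\end{proof}

The weights of a one-round algorithm do not depend on the input, so Lemma~\ref{lem:one} also holds after any restriction. This lets us pass from the variance to higher moments, by the argument used for martingales of bounded mean oscillation.

\begin{lemma}\label{lem:onemoment}
Let $q$ be the acceptance probability of a $\tau$-light one-round algorithm, and suppose that $\E q\le\tau$. Then $\E q^m\le(16m^2\tau)^{m-1}\,\E q$ for every integer $m\ge2$.
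\end{lemma}

\begin{proof}
It suffices to show that $\E q^m\le16m^2\tau\,\E q^{m-1}$ for each $m\ge2$. For $m=2$ this follows from Lemma~\ref{lem:one}, so let $m\ge3$.

Let $q_k=\E[q\mid x_1,\dots,x_k]$, let $d_k=q_k-q_{k-1}$ with $d_0=0$, and let $q^*_k=\max_{j\le k}q_j$. Applying Lemma~\ref{lem:one} to restrictions gives
\begin{equation}\label{eq:bmo}
\E\Bigl[\sum_{k>j}d_k^2\Bigm|x_1,\dots,x_j\Bigr]=\Var(q\mid x_1,\dots,x_j)\le4\tau q_j .
\end{equation}
Since $x_j$ is a uniform sign, $d_j^2$ is determined by $x_1,\dots,x_{j-1}$. So \eqref{eq:bmo} at time $j-1$ gives $d_j^2\le4\tau q_{j-1}$. Adding the two bounds,
\begin{equation}\label{eq:bmo2}
\E\Bigl[\sum_{k\ge j}d_k^2\Bigm|x_1,\dots,x_j\Bigr]\le8\tau q^*_j .
\end{equation}

Set $Y_k=(q^*_k)^{m-2}$ and $Y_{-1}=0$. By Taylor's theorem, $q_k^m\le q_{k-1}^m+mq_{k-1}^{m-1}d_k+\binom m2Y_kd_k^2$. The middle term has mean zero, so
\[
\E q^m\le(\E q)^m+\binom m2\,\E\sum_kY_kd_k^2 .
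\]
The increment $Y_j-Y_{j-1}$ is nonnegative and is determined by $x_1,\dots,x_j$. Using \eqref{eq:bmo2} and then Lemma~\ref{lem:doob}, we get
\[
\E\sum_kY_kd_k^2=\E\sum_j(Y_j-Y_{j-1})\sum_{k\ge j}d_k^2\le8\tau\,\E(q^*_N)^{m-1}\le32\tau\,\E q^{m-1}.
\]
Also $(\E q)^m\le\tau\,\E q^{m-1}$ by Jensen's inequality. Thus $\E q^m\le(1+16m(m-1))\,\tau\,\E q^{m-1}$, which is at most $16m^2\tau\,\E q^{m-1}$.
\end{proof}

\subsection{More rounds}

For more rounds we prove a bound in terms of the largest weight on the actual input,
\[
\theta_t(x)=\max_{s\le t}\max_iw^{(s)}_i(x).
\]
It loses a factor of $T$ compared with Lemma~\ref{lem:one}. We first bound how fast the square root of an acceptance probability can drop when one bit is flipped.

\begin{lemma}\label{lem:gradient}
Let $q$ be the acceptance probability of a $t$-round algorithm with at most $T$ queries, and let $a=\sqrt q$. Then for every $x$,
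\[
\sum_j\bigl(a(x)-a(x^{\oplus j})\bigr)_+^2\le16t^3\,T\,\theta_t(x).
\]
\end{lemma}

\begin{proof}
We may assume that $a(x)>0$. Let $\chi=M\psi^{(t)}_x/a(x)$, which has norm at most $1$. We have $\langle\chi|\psi^{(t)}_x\rangle=a(x)$. By Cauchy--Schwarz for the form defined by $M$, we also have $|\langle\chi|\psi^{(t)}_y\rangle|\le a(y)$ for every $y$. Hence
\[
a(x)-a(y)\le\bigl|\langle\chi|\psi^{(t)}_x-\psi^{(t)}_y\rangle\bigr| .
\]

Now let $y=x^{\oplus j}$, so that $O^{(s)}_x-O^{(s)}_y=2O^{(s)}_x\Pi^{(s)}_j$. Telescoping over the rounds gives
\[
\psi^{(t)}_x-\psi^{(t)}_y=2\sum_{s=1}^tV_s\,\Pi^{(s)}_j\psi^{(s-1)}_y,\qquad\text{where }V_s=U_tO^{(t)}_x\cdots U_sO^{(s)}_x .
\]
Note that $V_s$ does not depend on $j$. Write $\theta=\theta_t(x)$. By Lemma~\ref{lem:hybrid},
\[
\|\Pi^{(s)}_j\psi^{(s-1)}_y\|\le\|\Pi^{(s)}_j\psi^{(s-1)}_x\|+2(s-1)\sqrt\theta\le2t\sqrt\theta .
\]
Therefore $(a(x)-a(y))_+\le4t\sqrt\theta\sum_s\|\Pi^{(s)}_jV_s^\dagger\chi\|$, and the square of this is at most $16t^3\theta\sum_s\|\Pi^{(s)}_jV_s^\dagger\chi\|^2$. Summing over $j$ and applying \eqref{eq:budget} to each vector $V_s^\dagger\chi$ proves the lemma.
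\end{proof}

The Poincar\'e inequality turns this into a recursion for the moments, as in the moment inequalities of \cite[Chapter 15]{BLM13}.

\begin{lemma}\label{lem:moremoment}
Let $q$ be the acceptance probability of a $t$-round algorithm with at most $T$ queries. For every integer $m\ge2$,
\[
\E q^m\le\E\bigl[(\E q+8m^2t^3T\theta_t)\,q^{m-1}\bigr].
\]
\end{lemma}

\begin{proof}
Let $a=\sqrt q$ and $Y=a^m$. By convexity,
\[
\bigl(Y(x)-Y(x^{\oplus j})\bigr)_+\le m\,a(x)^{m-1}\bigl(a(x)-a(x^{\oplus j})\bigr)_+ .
\]
Lemmas~\ref{lem:poincare} and~\ref{lem:gradient} then give $\Var(Y)\le8m^2t^3T\,\E[\theta_tq^{m-1}]$. By Cauchy--Schwarz, $(\E Y)^2\le\E q\cdot\E q^{m-1}$. The sum of these two quantities bounds $\E Y^2=\E q^m$.
\end{proof}

\section{Simulating bounded-round algorithms}\label{sec:simulation}

We can now prove Theorem~\ref{thm:main}, including the dependence on the error parameters.

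\begin{precise}{thm:main}
Let $\eps,\delta\in(0,1)$, and let $\A$ be an $r$-round algorithm with $T$ queries. Then $\A$ has an $(\eps,\delta)$-simulation of cost at most
\[
\frac{4T}{\eps^2\delta}\ \text{ if }r=1,\qquad
\frac{4096\,T^2}{\eps^4\delta^2}\ \text{ if }r=2,\qquad\text{and}\qquad
\frac{T^r}{\eps^4\delta^2}\Bigl(2r\log\frac{2T}{\eps\delta}\Bigr)^{O(r)}\ \text{ for every }r.
\]
\end{precise}

The missing ingredient is that light algorithms have small overlap.

\begin{lemma}\label{lem:lightoverlap}
Let $\A$ be a $\tau$-light $r$-round algorithm with $T$ queries.
\begin{enumerate}
\item If $r\le2$, then $\ov(\A)\le10\tau T$.
\item If $r\ge2$ and $m\ge3$ is an integer with $2^m\ge rT/\tau$, then $\ov(\A)\le r^2\tau(BT)^{r-1}$, where $B=17m^2r^3$.
\end{enumerate}
\end{lemma}

We first deduce the theorem, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
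Restrictions have the same $r$ and $T$ as $\A$. By Lemma~\ref{lem:heavy}, it is enough to find $\tau$ such that every $\tau$-light algorithm with these parameters has $\Var(p)\le\eps^2\delta$. The cost is then at most $T/\tau$.

For $r=1$, Lemma~\ref{lem:one} allows $\tau=\eps^2\delta/4$. For $r\le2$, Lemmas~\ref{lem:overlap} and~\ref{lem:lightoverlap} give
\begin{equation}\label{eq:two}
\Var(p)\le20\sqrt{10\tau T}\le64\sqrt{\tau T},
\end{equation}
so we can take $\tau=\eps^4\delta^2/(4096\,T)$.

For general $r\ge2$, let $L=\log(2T/\eps\delta)\ge1$ and set
\[
m=\lceil64rL\rceil,\qquad B=17m^2r^3,\qquad\tau=\frac{\eps^4\delta^2}{100r^4(BT)^{r-1}}.
\]
We check that $2^m\ge rT/\tau$. Since $r\le T$, both $\log r$ and $\log T$ are at most $L$. So $\log m\le7+2L$ and $\log B\le19+7L\le26L$. It follows that
\[
\log(rT/\tau)\le7+5L+4L+rL+26rL\le43rL\le m .
\]
Lemmas~\ref{lem:overlap} and~\ref{lem:lightoverlap} now give $\Var(p)\le10r^2\sqrt{\tau(BT)^{r-1}}=\eps^2\delta$. The cost is at most $100r^4B^{r-1}T^r/(\eps^4\delta^2)$, which has the stated form.
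\end{proof}

It remains to bound the overlap.

\begin{proof}[Proof of Lemma~\ref{lem:lightoverlap}]
For the first part, the weights in round one are constants bounded by $\tau$, so $\sum_i(w^{(1)}_i)^2\le\tau T_1$. Each $w^{(2)}_i$ is the acceptance probability of a $\tau$-light one-round algorithm and has mean at most $\tau$. By Lemma~\ref{lem:one},
\[
\E(w^{(2)}_i)^2=(\E w^{(2)}_i)^2+\Var(w^{(2)}_i)\le5\tau\,\E w^{(2)}_i .
\]
Summing over $i$ gives at most $5\tau T_2$ by \eqref{eq:budget}. Hence $\ov(\A)\le2(\tau T_1+5\tau T_2)\le10\tau T$.

For the second part, let $\Lambda_1=\tau$, and let $\Lambda_t=\tau B^{t-1}T^{t-2}$ for $t\ge2$. We claim that for every $t\le r$,
\begin{equation}\label{eq:claim}
\E\sum_i(w^{(t)}_i)^m\le T\Lambda_t^{m-1}.
\end{equation}
This is immediate for $t=1$. For $t=2$ it follows by summing Lemma~\ref{lem:onemoment} over $i$.

Suppose that \eqref{eq:claim} holds for all rounds up to some $t$ with $2\le t<r$. The sequence $\Lambda_s$ is increasing and starts at $\tau$, so
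\[
\|\theta_t\|_{m-1}\le\|\theta_t\|_m\le\bigl(rT\Lambda_t^{m-1}\bigr)^{1/m}=\Lambda_t\,(rT/\Lambda_t)^{1/m}\le2\Lambda_t .
\]
Thus the function $Z=\tau+8m^2r^3T\theta_t$ satisfies $\|Z\|_{m-1}\le BT\Lambda_t=\Lambda_{t+1}$.

Let $\nu$ be the measure that gives the pair $(x,i)$ mass $2^{-N}w^{(t+1)}_i(x)$, and regard $w=w^{(t+1)}_i(x)$ as a function of this pair. The quantity that we want to bound is $J=\int w^{m-1}\,d\nu$. Apply Lemma~\ref{lem:moremoment} to each $w^{(t+1)}_i$, whose mean is at most $\tau$, and sum over $i$. Together with H\"older's inequality, this gives
\[
J\le\int Z\,w^{m-2}\,d\nu\le\Bigl(\int Z^{m-1}\,d\nu\Bigr)^{\frac1{m-1}}J^{\frac{m-2}{m-1}}.
\]
Hence $J\le\int Z^{m-1}\,d\nu$. Since $Z$ depends only on $x$, equation \eqref{eq:budget} bounds this integral by $T\,\E Z^{m-1}\le T\Lambda_{t+1}^{m-1}$. This proves \eqref{eq:claim}.

The measure defined in this way for any round has total mass at most $T$. So H\"older's inequality turns \eqref{eq:claim} into $\E\sum_i(w^{(t)}_i)^2\le T\Lambda_t$. By Cauchy--Schwarz over the rounds,
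\[
\ov(\A)\le r\sum_{t=1}^rT\Lambda_t\le r^2T\Lambda_r=r^2\tau(BT)^{r-1}.\qedhere
\]
\end{proof}

\section{Majority in two rounds}\label{sec:majority}

In this section we show that the quadratic bound for two rounds is optimal. For odd $N$, let $\Maj(x)$ be the sign of $\sum_jx_j$. The main step is to obtain a phase proportional to this sum from two narrow rounds.

\begin{lemma}\label{lem:phase}
For every $\lambda\in(0,1/4]$ there are an angle $\omega\in[\lambda,2\lambda]$ and a two-round algorithm, with both rounds of width $\lceil6\lambda N\rceil$, such that for every $x$,
\[
\Bigl|\,p(x)-\tfrac12-\tfrac12\sin\Bigl(\omega\sum_jx_j\Bigr)\Bigr|\le4\lambda^3N+4e^{-\lambda N}.
\]
\end{lemma}

\begin{proof}
We first describe what happens to a single qubit. Let $c=\sqrt{1-\lambda}$ and $s=\sqrt\lambda$, and for $b\in\{-1,1\}$ define the unitaries
\[
F=\begin{pmatrix}c&-s\\ s&c\end{pmatrix},\qquad
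G=\begin{pmatrix}c&\mathrm is\\ \mathrm is&c\end{pmatrix},\qquad
Z_b=\begin{pmatrix}1&0\\0&b\end{pmatrix}.
\]
Multiplying out, we find
\[
u_b:=Z_bGZ_bF\ket0=\begin{pmatrix}c^2+\mathrm ibs^2\\ cs(1+\mathrm ib)\end{pmatrix},\qquad
v_b:=FZ_bG\ket0=\begin{pmatrix}c^2-\mathrm ibs^2\\ cs(1+\mathrm ib)\end{pmatrix}.
\]
The inner product of these vectors is
\[
\langle v_b|u_b\rangle=(c^2+\mathrm ibs^2)^2+2c^2s^2=1-2\lambda^2+2\mathrm ib\lambda(1-\lambda)=\kappa e^{\mathrm ib\omega},
\]
where $\kappa^2=1-8\lambda^3(1-\lambda)$ and $\tan\omega=2\lambda(1-\lambda)/(1-2\lambda^2)$. For $\lambda\le1/4$ we have $\frac32\lambda\le\tan\omega\le2\lambda$, which implies $\lambda\le\omega\le2\lambda$.

The algorithm has one control qubit and one qubit for each input bit. We identify a basis state of these $N$ qubits with the set $S$ of its ones, so that $\bigotimes_jZ_{x_j}$ multiplies $\ket S$ by $x^S$. The algorithm proceeds as follows.
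\begin{enumerate}
\item Prepare $\frac1{\sqrt2}\bigl(\ket0\otimes(G\ket0)^{\otimes N}+\ket1\otimes(F\ket0)^{\otimes N}\bigr)$.
\item (Round one.) Apply $\bigotimes_jZ_{x_j}$.
\item Apply $F^{\otimes N}$ if the control is $0$, and $G^{\otimes N}$ if it is $1$.
\item (Round two.) Apply $\bigotimes_jZ_{x_j}$ if the control is $1$.
\item Accept if the control is found in the state $\frac1{\sqrt2}(\ket0+\mathrm i\ket1)$.
\end{enumerate}
Before the measurement the state is $\frac1{\sqrt2}(\ket0\otimes v+\ket1\otimes u)$, where $u=\bigotimes_ju_{x_j}$ and $v=\bigotimes_jv_{x_j}$. So the acceptance probability is
\[
\tfrac12+\tfrac12\Imag\langle v|u\rangle=\tfrac12+\tfrac12\kappa^N\sin\Bigl(\omega\sum_jx_j\Bigr).
\]
Since $1-\kappa^N\le N(1-\kappa^2)\le8\lambda^3N$, dropping the factor $\kappa^N$ changes this by at most $4\lambda^3N$.

As described, the rounds have width $N$. Let $k=\lceil6\lambda N\rceil$, and change each round to act as the identity on basis states with $|S|>k$. The rounds now have the form \eqref{eq:round} with width $k$. In the original algorithm, on each branch where a query is made, the $N$ qubits are in a product state just before the query. Each of them equals $1$ with probability $\lambda$ in round one, and with probability $2c^2s^2\le2\lambda$ in round two. By the Chernoff bound, $|S|>k$ has probability at most $e^{-2\lambda N}$. So each changed round moves the state by at most $2e^{-\lambda N}$ in norm, and the acceptance probability changes by at most $4e^{-\lambda N}$.
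\end{proof}

With this lemma in hand we can prove Theorem~\ref{thm:majority}.

\begin{precise}{thm:majority}
Fix $\gamma>0$. For all large odd $N$, there is a two-round algorithm with $T=O(\sqrt N)$ queries that outputs $\Maj(x)$ with probability at least $1-\gamma$ on at least a $1-\gamma$ fraction of inputs. If $\eps$ and $\delta$ are constants smaller than $1/2-\gamma$, then every $(\eps,\delta)$-simulation of this algorithm has cost $\Omega(N)=\Omega(T^2)$.
\end{precise}

\begin{proof}
By the central limit theorem, there is a constant $h\ge1$ such that for large $N$, at least a $1-\gamma$ fraction of inputs satisfy $1/h\le|\sum_jx_j|/\sqrt N\le h$. Apply Lemma~\ref{lem:phase} with $\lambda=1/(2h\sqrt N)$. The rounds have width $O(\sqrt N)$ and the error term is $o(1)$. On these inputs $\omega\,|\sum_jx_j|$ lies in $[1/(2h^2),1]$. So for large $N$, the number $p(x)-1/2$ has sign $\Maj(x)$ and absolute value at least $1/(9h^2)$. We run $O(h^4\log(1/\gamma))$ copies side by side and take a majority vote. This still uses two rounds and $O(\sqrt N)$ queries.

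Rounding the output of an $(\eps,\delta)$-simulation gives a decision tree that computes $\Maj$ with probability at least $1-\delta-\gamma>1/2$. We recall why such a tree must be expensive. Suppose that it makes $k$ queries in expectation, and let $Y$ be the sum of the bits it reads. Then $\E Y^2=k$, because the running sum is a martingale with steps $\pm1$. At a leaf of depth at most $N/2$, the sum $R$ of the unread bits is symmetric and takes each value with probability at most $\sqrt{2/N}$. Hence
\[
\bigl|\E[\Maj\mid\text{leaf}]\bigr|\le\Pr\bigl[|R|\le|Y|\bigm|\text{leaf}\bigr]\le(|Y|+1)\sqrt{2/N}.
\]
Deeper leaves are reached with probability at most $2k/N$. So the correlation of the output with $\Maj$ is at most $(\sqrt k+1)\sqrt{2/N}+2k/N$. This correlation is at least a positive constant, which forces $k=\Omega(N)$.
\end{proof}

\section{Staged algorithms}\label{sec:staged}

We end with a class of algorithms for which the quadratic bound holds for any fixed number of rounds. Say that an algorithm has \emph{$g$ stages} if its rounds split into $g$ consecutive groups of at most two rounds, and the input splits into parts $x^{(1)},\dots,x^{(g)}$, such that the $k$th group queries only $x^{(k)}$. The algorithm may keep arbitrary quantum memory between stages.

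\begin{theorem}\label{thm:staged}
Every algorithm with $g$ stages and $T$ queries has an $(\eps,\delta)$-simulation of cost at most $4096\,gT^2/(\eps^4\delta^2)$.
\end{theorem}

\begin{proof}
Suppose that the algorithm is $\tau$-light, and that stage $k$ makes $T^{(k)}$ queries. Let $p_k=\E[p\mid x^{(k)},\dots,x^{(g)}]$. Revealing the parts from last to first gives
\[
\Var(p)=\sum_{k=1}^g\E\,\Var\bigl(p_k\bigm|x^{(k+1)},\dots,x^{(g)}\bigr).
\]
Fix $x^{(k+1)},\dots,x^{(g)}$. Then $p_k$ is the acceptance probability of an algorithm on $x^{(k)}$ with at most two rounds. Its initial state is a purification of the state before stage $k$, averaged over the earlier parts. Its test consists of the later stages followed by $M$. The weights in stage $k$ do not depend on the later parts, so this algorithm is $\tau$-light. By \eqref{eq:two},
\[
\Var(p)\le64\sum_k\sqrt{\tau T^{(k)}}\le64\sqrt{g\tau T}.
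\]
Restrictions of a $g$-stage algorithm also have $g$ stages, so Lemma~\ref{lem:heavy} applies with $\tau=\eps^4\delta^2/(4096\,gT)$.
\end{proof}

\begin{thebibliography}{BDST26}
\small

\bibitem[AA14]{AA14} S.~Aaronson and A.~Ambainis. The need for structure in quantum speedups. \emph{Theory of Computing}, 10:133--166, 2014.

\bibitem[ACC+22]{ACC22} P.~Austrin, H.~Chung, K.-M.~Chung, S.~Fu, Y.-T.~Lin, and M.~Mahmoody. On the impossibility of key agreements from quantum random oracles. In \emph{CRYPTO}, 2022.

\bibitem[AdW01]{AdW01} A.~Ambainis and R.~de Wolf. Average-case quantum query complexity. \emph{Journal of Physics A}, 34:6741--6754, 2001.

\bibitem[Ant26]{Ant26} Anthropic, 2026. Theorem 1.1, as reported in \cite[Section 1]{CG26}.

\bibitem[Aru26]{Aru26} S.~Arunachalam, 2026. As reported in \cite[Section 1.3]{CG26}.

\bibitem[BBBV97]{BBBV97} C.~Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani. Strengths and weaknesses of quantum computing. \emph{SIAM Journal on Computing}, 26:1510--1523, 1997.

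\bibitem[BDST26]{BDST26} G.~Blanc, J.~Docter, C.~Strassle, and L.-Y.~Tan, 2026. Theorem 1, as reported in \cite[Section 1.3]{CG26}.

\bibitem[BHMT02]{BHMT02} G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp. Quantum amplitude amplification and estimation. \emph{Contemporary Mathematics}, 305:53--74, 2002.

\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[BM09]{BM09} B.~Barak and M.~Mahmoody-Ghidary. Merkle puzzles are optimal. In \emph{CRYPTO}, 2009.

\bibitem[BSW22]{BSW22} N.~Bansal, M.~Sinha, and R.~de Wolf. Influence in completely bounded block-multilinear forms and classical simulation of quantum algorithms. In \emph{CCC}, 2022.

\bibitem[CG26]{CG26} A.~M.~Childs and A.~S.~Gilani. A superquadratic quantum speedup in the random oracle model. arXiv:2612.41299.

\bibitem[CGM+09]{CGM09} R.~Cleve, D.~Gottesman, M.~Mosca, R.~Somma, and D.~Yonge-Mallo. Efficient discrete-time simulations of continuous-time quantum query algorithms. In \emph{STOC}, 2009.

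\bibitem[Esc23]{Esc23} F.~Escudero Guti\'errez. Influences of Fourier completely bounded polynomials and classical simulation of quantum algorithms. arXiv:2304.06713.

\bibitem[HMP26]{HMP26} T.~Huffstutler, D.~Miloschewsky, and S.~Podder, 2026. Theorem 2, as reported in \cite[Section 1]{CG26}.

\bibitem[IR89]{IR89} R.~Impagliazzo and S.~Rudich. Limits on the provable consequences of one-way permutations. In \emph{STOC}, 1989.

\bibitem[Mon10]{Mon10} A.~Montanaro. Nonadaptive quantum query complexity. \emph{Information Processing Letters}, 110:1110--1113, 2010.

\bibitem[OWY25]{OWY25} K.~Oshio, K.~Wada, and N.~Yamamoto. Near-Heisenberg-limited parallel amplitude estimation with logarithmic depth circuit. Preprint, 2025.

\bibitem[SM00]{SM00} A.~S{\o}rensen and K.~M{\o}lmer. Entanglement and quantum computation with ions in thermal motion. \emph{Physical Review A}, 62:022311, 2000.

\bibitem[Tal95]{Tal95} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publications Math\'ematiques de l'IH\'ES}, 81:73--205, 1995.

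\bibitem[Tur26]{Tur26} D.~Turturean. A proof of the Aaronson--Ambainis conjecture. arXiv:2611.09773.

\bibitem[Zal99]{Zal99} C.~Zalka. Grover's quantum searching algorithm is optimal. \emph{Physical Review A}, 60:2746--2751, 1999.

\end{thebibliography}

\end{document}
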